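\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\IF}{\mathbb F_2}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Products of initially $\kappa$-compact spaces and groups]{Products of initially $\kappa$-compact\\ normal spaces and topological groups in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is {\em initially $\kappa$-compact} if each of its open covers of cardinality $\le\kappa$ has a finite subcover. For every regular uncountable cardinal $\kappa$ and every $n\ge1$ we construct in ZFC a normal space $X$ and a Boolean topological group $G$ such that $X^n$ and $G^n$ are initially $\kappa$-compact, while $X^{n+1}$ and $G^{n+1}$ are not. This settles the product problem of Stephenson and Vaughan for all regular uncountable cardinals, removes the Generalized Continuum Hypothesis from a theorem of van Douwen for these cardinals, and answers the analogue of Comfort's product problem for initially $\kappa$-compact groups. It follows that the canonical $\kappa$-bounded extension has no initially $\kappa$-compact counterpart.
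\end{abstract}

\maketitle

\section{Introduction}

The \v Cech--Stone compactification owes its existence to the Tychonoff product theorem. The same mechanism works for {\em $\kappa$-bounded} spaces, in which all sets of cardinality $\le\kappa$ have compact closures. Banakh, Bardyla and Ravsky \cite{BBR} found a canonical embedding of a $T_1$-space into a $\kappa$-bounded space, and Banakh \cite{Ban} deduced from the productivity of $\kappa$-boundedness that every space has a reflection in the class of Hausdorff $\kappa$-bounded spaces.

Here we consider a weaker property. A space is {\em initially $\kappa$-compact} if each of its open covers of cardinality $\le\kappa$ has a finite subcover; see the survey \cite{St}. For $\kappa=\w$ this is countable compactness, and Osipov \cite{Os} has recently embedded every regular space into a Hausdorff countably compact space. Whether initially $\kappa$-compact extensions can be chosen canonically depends on the following problem, studied by Stephenson and Vaughan in 1974.

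\begin{problem}[\cite{SV}]\label{prob}
For which infinite cardinals $\kappa$ is every product of initially $\kappa$-compact spaces initially $\kappa$-compact?
\end{problem}

The answer is negative for $\kappa=\w$ by the examples of Nov\'ak \cite{No} and Terasaka \cite{Te}, and positive for singular strong limit cardinals \cite{SV}. Assuming GCH, van Douwen \cite{vD93} constructed for each regular $\kappa$ two normal initially $\kappa$-compact spaces whose product is not initially $\kappa$-compact. For later accounts of the problem see \cite{Pe} and \cite{Li}. For topological groups and $\kappa=\w$ the question is Comfort's product problem. It was answered negatively by van Douwen \cite{vD80} under Martin's Axiom, and by Hru\v s\'ak, van Mill, Ramos-Garc\'\i a and Shelah \cite{HMRS} in ZFC. We have found no ZFC counterexample in the literature for any regular uncountable $\kappa$, even for $\kappa=\w_1$ and arbitrary spaces.

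We solve Problem~\ref{prob} for all regular uncountable cardinals, and do so within both of these classes. Let $\kappa$ be such a cardinal and let $n\ge 1$.
\begin{itemize}
\item In Theorem~\ref{t:normal} we obtain a zero-dimensional normal space $X$ such that $X^n$ is initially $\kappa$-compact and $X^{n+1}$ is not.
\item In Theorem~\ref{t:group} we obtain a Boolean topological group $G$ such that $G^n$ is initially $\kappa$-compact and $G^{n+1}$ is not.
\end{itemize}
Both theorems are proved in ZFC. The first one also applies to those singular $\kappa$ which satisfy $\mu<\kappa<\bb(\mu)$ for some regular uncountable $\mu$. We do not treat other singular cardinals, nor normal spaces for $\kappa=\w$.

The two constructions share one idea. A closed unbounded set cuts $\kappa$ into intervals, and we color each interval according to which of several disjoint stationary sets contains its left endpoint. A cluster point of a given $\kappa$-sequence can be sought along any one of the colors, so the color can be chosen to suit $n$ coordinates but not $n+1$. This use of stationary sets is related to the study of near coherence of filters \cite{Bl}. Normality comes from a $\Sigma$-product, as in the work of Corson \cite{Co}, which is also used in \cite{vD93}. The group is built by prescribing ultrafilter limits for linearly independent sequences and then producing characters that respect them, a scheme known for countable sequences from \cite{GTW} and \cite{HMRS}. For $\kappa$-sequences we make it work by means of good ultrafilters that contain all closed unbounded sets.

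Section~\ref{s:comb} contains the combinatorial tools, Section~\ref{s:normal} the normal spaces, and Section~\ref{s:group} the group. In Section~\ref{s:cons} we return to Problem~\ref{prob} and to canonical extensions. Normal spaces and topological groups are always Hausdorff.

\section{Useful colorings and ultrafilters}\label{s:comb}

Let $\nu$ be an infinite regular cardinal. A {\em cluster point} of a sequence $(x_\alpha)_{\alpha<\nu}$ in a space is a point each neighborhood of which contains $x_\alpha$ for unboundedly many $\alpha$. For an ultrafilter $p$ on $\nu$, a {\em $p$-limit} of the sequence is a point each neighborhood of which contains $x_\alpha$ for $p$-almost all $\alpha$. If $p$ is uniform and $\sigma:\nu\to\nu$ satisfies $\sigma(\alpha)\ge\alpha$ for all $\alpha$, then any $p$-limit of $(x_{\sigma(\alpha)})_{\alpha<\nu}$ is a cluster point of $(x_\alpha)_{\alpha<\nu}$. A {\em subsequence} is a composition with a strictly increasing map $\nu\to\nu$. The following criterion is classical.

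\begin{lemma}\label{l:crit}
A space $X$ is initially $\kappa$-compact if and only if for each infinite regular $\nu\le\kappa$, every $\nu$-sequence in $X$ has a cluster point.
\end{lemma}

\begin{proof}
If a $\nu$-sequence has no cluster point, then the complements of the closures of its tails form an open cover without a finite subcover. Conversely, let $\{U_\alpha\}_{\alpha<\tau}$ be an open cover without a finite subcover, of the least possible cardinality $\tau\le\kappa$. No proper initial segment of it covers $X$. Take an increasing cofinal sequence $(\alpha_\xi)_{\xi<\cf\tau}$ in $\tau$ and points $x_\xi\notin\bigcup_{\alpha<\alpha_\xi}U_\alpha$. The sequence $(x_\xi)_{\xi<\cf\tau}$ has no cluster point.
\end{proof}

Closed unbounded sets will be called {\em clubs}. For a regular cardinal $\mu$, let $\bb(\mu)$ be the least cardinality of a subfamily of $\mu^\mu$ that is unbounded under eventual domination. A diagonal argument gives $\bb(\mu)>\mu$. This cardinal and its version modulo clubs are studied in \cite{CS}.

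\begin{proposition}\label{p:col}
Let $\mu$ be a regular uncountable cardinal and $n\ge1$. There are a regular cardinal $\theta\ge\bb(\mu)$ and colorings $c_\xi:\mu\to\{0,\dots,n\}$, $\xi<\theta$, with the following property. For every $g\in\mu^\mu$ and $i\le n$ there are $\zeta<\theta$ and a uniform ultrafilter $p$ on $\mu$ such that
$$\{\alpha<\mu: c_\xi(\gamma)=i\mbox{ whenever }\alpha\le\gamma\le g(\alpha)\}\in p\quad\mbox{for all }\xi\in[\zeta,\theta).$$
\end{proposition}

\begin{proof}
Let $R=\{\alpha<\mu:\cf\alpha=\w\}$. For $S\subset R$ and $f,g\in\mu^\mu$, write $f\le_Sg$ if the set $\{\alpha\in S:f(\alpha)>g(\alpha)\}$ is nonstationary. Let $\{h_\xi\}_{\xi<\theta}$ be a $\le_R$-unbounded family of the least cardinality. Clearly $\theta\ge\bb(\mu)$. Choose recursively a $\le_R$-upper bound $f_\xi$ of $\{h_\xi\}\cup\{f_\zeta:\zeta<\xi\}$. The sequence $(f_\xi)_{\xi<\theta}$ is $\le_R$-increasing and unbounded. So are its cofinal parts, and hence $\theta$ is regular.

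Let $\I$ be the family of sets $S\subset R$ for which some $g\in\mu^\mu$ satisfies $f_\xi\le_Sg$ for all $\xi<\theta$. This family is closed under subsets, contains the nonstationary subsets of $R$, and does not contain $R$. It is closed under countable unions: take the supremum of the witnessing functions. It is also closed under diagonal unions. Indeed, if $g_\beta$ witnesses that $S_\beta\in\I$ for $\beta<\mu$, then $g(\alpha)=\sup_{\beta<\alpha}g_\beta(\alpha)$ is a witness for $\{\alpha:\exists\beta<\alpha\;(\alpha\in S_\beta)\}$, because a diagonal union of nonstationary sets is nonstationary. Consequently, a regressive function on a set outside $\I$ is constant on a set outside $\I$.

We claim that each subset $S\notin\I$ of $R$ splits into two sets outside $\I$. Suppose not, and for every $\alpha\in S$ fix a sequence $(\alpha_k)_{k<\w}$ cofinal in $\alpha$. For each $k$ the map $\alpha\mapsto\alpha_k$ is constant on some subset $S_k\notin\I$ of $S$, and then $S\setminus S_k\in\I$. It follows that $\bigcap_{k<\w}S_k\notin\I$. This is impossible, since the intersection has at most one element. Hence $R$ can be partitioned into sets $R_0,\dots,R_n\notin\I$.

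For $\xi<\theta$ consider the club $C_\xi=\{\alpha<\mu:f_\xi[\alpha]\subset\alpha\}$, which contains $0$. Given $\gamma<\mu$, let $\alpha$ be the largest element of $C_\xi$ not exceeding $\gamma$. Put $c_\xi(\gamma)=i$ if $\alpha\in R_i$, and $c_\xi(\gamma)=0$ if $\alpha\notin R$. If $\alpha\in C_\xi\cap R_i$, then the next element of $C_\xi$ is greater than $f_\xi(\alpha)$, so $c_\xi$ equals $i$ on $[\alpha,f_\xi(\alpha)]$.

Now fix $g$ and $i$. Since $R_i\notin\I$, the set $T=\{\alpha\in R_i:f_\zeta(\alpha)>g(\alpha)\}$ is stationary for some $\zeta<\theta$. Let $p$ be an ultrafilter containing $T$ and all clubs. If $\xi\ge\zeta$, then $p$-almost all $\alpha$ belong to $T\cap C_\xi$ and satisfy $f_\xi(\alpha)\ge f_\zeta(\alpha)$. For such $\alpha$ the coloring $c_\xi$ equals $i$ on $[\alpha,g(\alpha)]$.
\end{proof}

An ultrafilter $D$ is {\em $\kappa^+$-good} if for any set $I$ with $|I|\le\kappa$ and any inclusion-reversing map $f:[I]^{<\w}\to D$ there is a map $g:[I]^{<\w}\to D$ with $g(s)\subset f(s)$ and $g(s\cup r)=g(s)\cap g(r)$ for all $s,r$. By a theorem of Kunen \cite{Ku} (see also \cite[\S6.1]{CK}), every infinite cardinal $\kappa$ carries a countably incomplete $\kappa^+$-good ultrafilter.

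\begin{proposition}\label{p:good}
Let $R$ be a stationary subset of a regular uncountable cardinal $\kappa$. There is an ultrafilter $q$ on $\kappa$ that contains $R$ and all clubs and has the following properties:
\begin{enumerate}
\item if $|I|\le\kappa$ and $A_s\in q$ for all $s\in[I]^{<\w}$, then there is a map $F:\kappa\to[I]^{<\w}$ such that $\{\alpha:\alpha\in A_{F(\alpha)}\}\in q$ and $\{\alpha:l\in F(\alpha)\}\in q$ for every $l\in I$;
\item there are $2^\kappa$ functions $\sigma\in\kappa^\kappa$ with $\sigma(\alpha)\ge\alpha$ for all $\alpha$, any two of which differ $q$-almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
By Solovay's theorem, $R$ can be partitioned into stationary sets $R^t$, $t<\kappa$. Let $q_t$ be an ultrafilter containing $R^t$ and all clubs. Fix a $\kappa^+$-good ultrafilter $D$ on $\kappa$ and a decreasing sequence $(Z_m)_{m<\w}$ in $D$ with empty intersection. The ultrafilter
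$$q=\{A\subset\kappa:\{t:A\in q_t\}\in D\}$$
contains $R$ and all clubs.

1. Put $T_s=\{t:A_s\in q_t\}\in D$ and $f(s)=Z_{|s|}\cap\bigcap_{r\subset s}T_r$. Take $g$ as in the definition of goodness and let $H(t)=\{l\in I:t\in g(\{l\})\}$. For every nonempty finite $s\subset H(t)$ we have $t\in g(s)\subset Z_{|s|}\cap T_s$. Therefore $H(t)$ is finite, and $t\in T_{H(t)}$ for all $t\in T_\emptyset$. Define $F(\alpha)=H(t)$ for $\alpha\in R^t$, and $F(\alpha)=\emptyset$ for $\alpha\notin R$. The set $\{\alpha:\alpha\in A_{F(\alpha)}\}$ belongs to $q_t$ for all $t\in T_\emptyset$, and the set $\{\alpha:l\in F(\alpha)\}$ belongs to $q_t$ for all $t\in g(\{l\})$. So both belong to $q$.

2. Apply (1) with $I=\kappa$ and $A_s=\kappa$. For each $\alpha$ fix an injection $e_\alpha$ of the power set of $F(\alpha)$ into $\w$. For $B\subset\kappa$ let $\sigma_B(\alpha)=\alpha+e_\alpha(B\cap F(\alpha))$. If $l\in B\bigtriangleup B'$, then $\sigma_B(\alpha)\ne\sigma_{B'}(\alpha)$ whenever $l\in F(\alpha)$.
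\end{proof}

\section{Normal initially $\kappa$-compact extensions of a discrete space}\label{s:normal}

Throughout this section $n\ge1$, $\mu$ is a regular uncountable cardinal, and $\mu\le\kappa<\bb(\mu)$. The basic case is $\kappa=\mu$. Fix $\theta$ and $(c_\xi)_{\xi<\theta}$ as in Proposition~\ref{p:col}, and note that $\kappa<\theta$.

Give $\mu$ the discrete topology. For $\alpha<\mu$ let $N_\alpha=\{u\in\beta\mu:[0,\alpha)\in u\}$, and put
$$N=\bigcup_{\alpha<\mu}N_\alpha.$$
When $\mu=\nu^+$, this is the Wallman $\nu$-bounded extension of $\mu$ in the sense of \cite{BBR}. The sets $N_\alpha$ are compact and open, so $N$ is locally compact, and the sequence $(\gamma)_{\gamma<\mu}$ has no cluster point in $N$. Let $N^+=N\cup\{\infty\}$ be the one-point compactification of $N$. It is zero-dimensional, and the sets $N^+\setminus N_\alpha$ form a neighborhood base at $\infty$.

Let $\Sigma\subset2^\theta$ consist of the functions that vanish on some final segment of $\theta$. As $\theta$ is regular, every subset of $\Sigma$ of cardinality $<\theta$ lies in a compact subset of $\Sigma$. We shall also need a version of Corson's argument \cite{Co}.

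\begin{lemma}\label{l:Sigma}
Disjoint closed subsets of $\Sigma$ have disjoint closures in $2^\theta$.
\end{lemma}

\begin{proof}
Let $A,B$ be closed in $\Sigma$, and let $x\in2^\theta$ belong to the closures of both. For each finite $s\subset\theta$ choose $a_s\in A$ and $b_s\in B$ that agree with $x$ on $s$. Since $\theta$ is regular and uncountable, there is $\beta<\theta$ such that $a_s$ and $b_s$ vanish on $[\beta,\theta)$ for all finite $s\subset\beta$. Let $y\in\Sigma$ agree with $x$ below $\beta$ and vanish elsewhere. For every finite $r\subset\theta$, the points $a_{r\cap\beta}$ and $b_{r\cap\beta}$ agree with $y$ on $r$. Hence $y\in A\cap B$.
\end{proof}

For $i\le n$ define a continuous map $\varphi_i:N\to2^\theta$ by letting $\varphi_i(u)(\xi)=1$ if and only if $c_\xi^{-1}(i)\in u$. Consider the zero-dimensional Hausdorff space
$$X_i=\{(u,\varphi_i(u)):u\in N\}\cup(\{\infty\}\times\Sigma)\subset N^+\times2^\theta.$$
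The map $u\mapsto(u,\varphi_i(u))$ is an open embedding of $N$ into $X_i$, and we identify $N$ with its image.

\begin{proposition}\label{p:n}
For any $i_1,\dots,i_n\le n$ the product $X_{i_1}\times\dots\times X_{i_n}$ is initially $\kappa$-compact.
\end{proposition}

\begin{proof}
Let $\nu\le\kappa$ be an infinite regular cardinal and let $(x_\alpha^1,\dots,x_\alpha^n)_{\alpha<\nu}$ be a sequence in the product. We first pass to a subsequence in which each coordinate $k$ is of one of two types:
\begin{itemize}
\item[(a)] all points $x^k_\alpha$ lie in one compact subset of $X_{i_k}$;
\item[(b)] $\nu=\mu$, all points $x^k_\alpha$ lie in $N$, and each $N_\beta$ contains $x^k_\alpha$ for only boundedly many $\alpha$.
\end{itemize}
Both types are inherited by subsequences, so the coordinates can be treated one at a time. If unboundedly many of the $x_\alpha^k$ lie in $\{\infty\}\times\Sigma$, or in a single $N_\beta$, then we obtain (a). Otherwise a tail of the sequence lies in $N$, and each $N_\beta$ contains boundedly many terms. By the regularity of $\mu$ and $\nu$ this excludes both $\nu<\mu$ and $\nu>\mu$, and we obtain (b).

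If all coordinates have type (a), then a cluster point exists by compactness. Otherwise $\nu=\mu$. For each $\alpha<\mu$ choose $\sigma(\alpha)\ge\alpha$ and $g(\alpha)<\mu$ so that $x^k_{\sigma(\alpha)}\in N_{g(\alpha)}\setminus N_\alpha$ for all $k$ of type (b). These ultrafilters $x^k_{\sigma(\alpha)}$ contain the interval $[\alpha,g(\alpha)]$. Pick a color $i\le n$ different from $i_1,\dots,i_n$, and let $\zeta$ and $p$ be given by Proposition~\ref{p:col} for $g$ and $i$.

It suffices to show that each sequence $(x^k_{\sigma(\alpha)})_{\alpha<\mu}$ has a $p$-limit in $X_{i_k}$. For type (a) this is clear. For type (b), the $p$-limit in the compact space $N^+\times2^\theta$ has the form $(\infty,y)$. If $\xi\ge\zeta$, then for $p$-almost all $\alpha$ the ultrafilter $x^k_{\sigma(\alpha)}$ contains $c_\xi^{-1}(i)$, and so does not contain $c_\xi^{-1}(i_k)$. Thus $y(\xi)=0$ for all $\xi\ge\zeta$, which means that $(\infty,y)\in X_{i_k}$. Lemma~\ref{l:crit} completes the proof.
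\end{proof}

\begin{proposition}\label{p:diag}
The diagonal $\Delta=\{(u,\dots,u):u\in N\}$ is closed in $X_0\times\dots\times X_n$. Consequently, this product is not initially $\mu$-compact.
\end{proposition}

\begin{proof}
Let $(x_0,\dots,x_n)$ belong to the closure of $\Delta$. The points $x_i$ have a common projection to the Hausdorff space $N^+$. If it lies in $N$, then $(x_0,\dots,x_n)\in\Delta$. Otherwise $x_i=(\infty,y_i)$ with $y_i\in\Sigma$, and there is $\xi<\theta$ such that $y_i(\xi)=0$ for all $i\le n$. But every ultrafilter $u\in N$ contains one of the sets $c_\xi^{-1}(i)$, so $\varphi_i(u)(\xi)=1$ for some $i$. Thus our point has a neighborhood missing $\Delta$, a contradiction. The last assertion holds because $\Delta$ is homeomorphic to $N$.
\end{proof}

\begin{proposition}\label{p:normal}
Each space $X_i$ is normal.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:n}, the space $X_i$ is initially $\mu$-compact. A closed subset of $X_i$ contained in $N$ is covered by the increasing family $\{N_\alpha\}_{\alpha<\mu}$. It therefore lies in a single $N_\alpha$ and is compact.

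Let $A,B\subset X_i$ be disjoint closed sets. By Lemma~\ref{l:Sigma}, some clopen set $Q\subset2^\theta$ contains $\{y:(\infty,y)\in A\}$ and misses $\{y:(\infty,y)\in B\}$. Let $O=X_i\cap(N^+\times Q)$. The closed sets $A\setminus O$ and $B\cap O$ are contained in $N$, so they are compact. Since $X_i$ is zero-dimensional, there are clopen sets $O_A\supset A\setminus O$ and $O_B\supset B\cap O$ such that $O_A\cap B=\emptyset=O_B\cap A$. The clopen set $(O\setminus O_B)\cup O_A$ contains $A$ and misses $B$.
\end{proof}

We arrive at the first of our two main results.

\begin{theorem}\label{t:normal}
Let $n\ge1$, let $\mu$ be a regular uncountable cardinal, and let $\mu\le\kappa<\bb(\mu)$. There is a zero-dimensional normal space $X$ such that $X^n$ is initially $\kappa$-compact and $X^{n+1}$ is not initially $\mu$-compact. In particular, such a space exists with $\mu=\kappa$ for every regular uncountable cardinal $\kappa$.
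\end{theorem}

\begin{proof}
Let $X$ be the topological sum of $X_0,\dots,X_n$. It is normal by Proposition~\ref{p:normal}. The power $X^n$ is a finite sum of spaces covered by Proposition~\ref{p:n}. The power $X^{n+1}$ contains $X_0\times\dots\times X_n$ as a closed subspace, so Proposition~\ref{p:diag} applies. The last assertion follows from $\kappa<\bb(\kappa)$.
\end{proof}

\section{An initially $\kappa$-compact group}\label{s:group}

In this section $\kappa$ is a regular uncountable cardinal, $n\ge1$, and $\lambda=2^\kappa$. Thus $\lambda^\kappa=\lambda$ and $\cf\lambda>\kappa$. Fix pairwise disjoint stationary sets $R_0,\dots,R_n\subset\kappa$ and ultrafilters $q_i\ni R_i$ as in Proposition~\ref{p:good}. For every infinite regular $\nu<\kappa$ fix a uniform ultrafilter $p_\nu$ on $\nu$. Partition $\lambda$ into the sets
$$J_i=\{\gamma+m<\lambda:\gamma\mbox{ is zero or a limit ordinal},\ m<\w,\ m\equiv i\ (\mathrm{mod}\ n+1)\},\qquad i\le n.$$

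The power set $P$ of $\lambda$ is a vector space over the two-element field $\IF$ under symmetric difference. Let $P^*\subset\IF^P$ be the compact group of all linear functionals on $P$. For $l<\lambda$ define $\delta_l\in P^*$ by letting $\delta_l(Z)=1$ if and only if $l\in Z$.

We say that a set $T\subset\lambda$ {\em carries} a functional $x$ if $x(Z)=x(Z\cap T)$ for all $Z\in P$. Equivalently, $x(Z)=0$ whenever $Z\cap T=\emptyset$. The functionals carried by $T$ form a closed subgroup of $P^*$. The sets carrying $x$ are closed under supersets and finite intersections. A sequence in $P^*$ is {\em small} if a single set of cardinality $<\kappa$ carries all its terms.

Let $E$ be the least subgroup of $P^*$ that contains all $\delta_l$, the $p_\nu$-limits of all its small $\nu$-sequences, and the $q_i$-limits of all its small $\kappa$-sequences. This group is generated in $\kappa^+$ steps, so $|E|=\lambda$. Each $x\in E$ is carried by a set of cardinality $<\kappa$; we fix one and denote it by $\supp x$. By the regularity of $\kappa$, all sequences in $E$ of length $<\kappa$ are small. Our group will be a continuous image of $E$ in which the remaining sequences acquire cluster points.

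Let $i\le n$. A tuple $(x^k)_{k<m}$ of sequences $x^k\in E^\kappa$, where $0\le m\le n$, is called {\em $i$-free} if for every $\alpha<\kappa$ no nontrivial linear combination of the functionals $x^k_\alpha$, $k<m$, is carried by $J_i\cup T_\alpha$, where
\begin{equation}\label{eq:T}
T_\alpha=\bigcup\{\supp x^k_\beta:\beta<\alpha,\ k<m\}.
\end{equation}

\begin{lemma}\label{l:reduce}
For any $y^1,\dots,y^n\in E^\kappa$ there are a strictly increasing map $\tau:\kappa\to\kappa$, a number $i\le n$ and an $i$-free tuple such that each $y^k\circ\tau$ is the sum of a small sequence in $E$ and a linear combination of members of the tuple.
\end{lemma}

\begin{proof}
For $v\in\IF^n$ let $y^v=\sum_kv_ky^k$. Call a sequence {\em $i$-small} if all its terms are carried by $J_i\cup T$ for a single set $T$ with $|T|<\kappa$. After passing to a common subsequence finitely many times, we may assume that for each $v$ and $i$ either $y^v$ is $i$-small or no subsequence of $y^v$ is $i$-small.

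Consider the subspaces $W=\{v:y^v\mbox{ is small}\}$ and $W_i=\{v:y^v\mbox{ is $i$-small}\}\supset W$ of $\IF^n$. Suppose that $v\in W_i\cap\sum_{k\ne i}W_k$. Then for some $T$ with $|T|<\kappa$, the terms of $y^v$ are carried both by $J_i\cup T$ and by $(\lambda\setminus J_i)\cup T$. So they are carried by $T$, and $v\in W$. Thus the $n+1$ spaces $W_i/W$ form a direct sum in $\IF^n/W$, and therefore $W_i=W$ for some $i$.

Let $(v^k)_{k<m}$ be a basis of a complement of $W$ in $\IF^n$. Every nontrivial combination $v$ of these vectors lies outside $W_i$. Hence for each $T$ with $|T|<\kappa$, only boundedly many terms of $y^v$ are carried by $J_i\cup T$. This allows us to choose the values of $\tau$ recursively so that the tuple $(y^{v^k}\circ\tau)_{k<m}$ is $i$-free. It is as required, because $W$ and the vectors $v^k$ span $\IF^n$.
\end{proof}

A {\em filtration} of a set $S$ with $|S|\le\kappa$ is a continuous non-decreasing sequence $(S_\alpha)_{\alpha<\kappa}$ of sets of cardinality $<\kappa$ with union $S$. Given $z\in E^\kappa$, take a set $S\subset\lambda$ with $|S|\le\kappa$ that carries all $z_\alpha$, and a filtration of $S$. We call $z$ {\em $i$-low} if
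$$\{\alpha<\kappa:J_i\cup S_\alpha\mbox{ carries }z_\alpha\}\in q_i.$$
This does not depend on the choices. Indeed, if $S'$ and $(S'_\alpha)_{\alpha<\kappa}$ is another choice, then $S_\alpha\cap S'=S\cap S'_\alpha$ for all $\alpha$ in a club, which belongs to $q_i$. For such $\alpha$, if $J_i\cup S_\alpha$ carries $z_\alpha$, then so does $(J_i\cup S_\alpha)\cap S'\subset J_i\cup S'_\alpha$. It follows that the $i$-low sequences form a vector subspace $L_i$ of $E^\kappa$.

\begin{lemma}\label{l:choice}
Let $(x^k)_{k<m}$ be an $i$-free tuple and let $M\subset E^\kappa$ be a subspace of dimension $<\lambda$. There is $\sigma\in\kappa^\kappa$ with $\sigma(\alpha)\ge\alpha$ for all $\alpha$, such that the sequences $x^k\circ\sigma$, $k<m$, are linearly independent modulo $L_i+M$.
\end{lemma}

\begin{proof}
Assume that $m\ge1$, and let $\mathcal S$ be a family of $\lambda$ functions given by Proposition~\ref{p:good}(2) for $q_i$. We claim that the sequences $x^k\circ\sigma$, where $k<m$ and $\sigma\in\mathcal S$, are linearly independent modulo $L_i$.

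A nontrivial combination of them has the form $z=w^1\circ\sigma_1+\dots+w^r\circ\sigma_r$, where $\sigma_1,\dots,\sigma_r\in\mathcal S$ are distinct and each $w^t$ is a nontrivial combination of the $x^k$. The sets $T_\alpha$ from \eqref{eq:T} form a filtration of a set that carries all terms of $z$. For $q_i$-almost all $\alpha$ the ordinals $\sigma_1(\alpha),\dots,\sigma_r(\alpha)$ are distinct. Fix such an $\alpha$, and let $\beta=\sigma_t(\alpha)\ge\alpha$ be the largest of them. The summand $w^t_\beta$ of $z_\alpha$ is not carried by $J_i\cup T_\beta$, whereas all the other summands are carried by $T_\beta$. Hence $z_\alpha$ is not carried by $J_i\cup T_\beta$, nor by its subset $J_i\cup T_\alpha$. So $z\notin L_i$, as claimed.

Thus the subspaces of $E^\kappa/L_i$ spanned by the tuples $(x^k\circ\sigma)_{k<m}$, $\sigma\in\mathcal S$, are $m$-dimensional and form a direct sum. Since the image of $M$ has dimension $<\lambda$, it meets one of them only in $0$.
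\end{proof}

Now we define the group. Let $\Lambda$ be the set of limit ordinals in $[\kappa,\lambda)$. There are at most $\lambda$ pairs consisting of a number $i\le n$ and an $i$-free tuple, and the supports occurring in any one tuple are bounded in $\lambda$. So we can list all these pairs as
$$\big(i_j,(x^{j,k})_{k<m_j}\big),\qquad j\in\Lambda,$$
in such a way that $\supp x^{j,k}_\alpha\subset[0,j)$ for all $j,k,\alpha$. (List every pair cofinally often, and replace a tuple by the empty one wherever this condition fails.)

By recursion on $j\in\Lambda$, use Lemma~\ref{l:choice} to choose $\sigma_j\in\kappa^\kappa$ with $\sigma_j(\alpha)\ge\alpha$ for all $\alpha$, so that the sequences
$$z^{j+k}=x^{j,k}\circ\sigma_j,\qquad k<m_j,$$
are linearly independent modulo the sum of $L_{i_j}$ and the span of the previously defined sequences $z^l$. Put $K_i=\{j+k:j\in\Lambda,\ i_j=i,\ k<m_j\}$. The sets $K_0,\dots,K_n$ are pairwise disjoint, and:
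\begin{itemize}
\item[(i)] for each $i\le n$ the sequences $z^l$, $l\in K_i$, are linearly independent modulo $L_i$;
\item[(ii)] for each $l\in K_i$ all terms of $z^l$ are carried by $[0,l)$.
\end{itemize}

Call a set $Z\subset\lambda$ {\em admissible} if for all $i\le n$ and $l\in K_i$ we have
\begin{equation}\label{eq:adm}
z^l_\alpha(Z)=\delta_l(Z)\quad\mbox{for $q_i$-almost all }\alpha.
\end{equation}
Let $\A$ be the family of admissible sets and let $\rho:E\to\IF^{\A}$ be the restriction map, which is a continuous homomorphism. Define
$$G=\rho(E)\subset\IF^{\A}.$$
This is a Hausdorff Boolean topological group. By \eqref{eq:adm}, for $l\in K_i$ the point $\rho(\delta_l)$ is the $q_i$-limit of the sequence $\rho\circ z^l$.

\begin{proposition}\label{p:Gn}
The group $G^n$ is initially $\kappa$-compact.
\end{proposition}

\begin{proof}
If $\nu<\kappa$ is infinite and regular, then every $\nu$-sequence in $E$ is small and has a $p_\nu$-limit in $E$. So every $\nu$-sequence in any power of $G$ has a $p_\nu$-limit.

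A $\kappa$-sequence in $G^n$ has the form $(\rho\circ y^1,\dots,\rho\circ y^n)$ with $y^k\in E^\kappa$. Take $\tau$, $i$ and an $i$-free tuple as in Lemma~\ref{l:reduce}, and let $j\in\Lambda$ be an index at which $i$ and this tuple are listed. Each sequence $y^k\circ\tau\circ\sigma_j$ is the sum of a small sequence and a linear combination of sequences $z^l$ with $l\in K_i$. The small sequence has a $q_i$-limit in $E$, and each $\rho\circ z^l$ has a $q_i$-limit in $G$. Hence each $\rho\circ y^k\circ\tau\circ\sigma_j$ has a $q_i$-limit in $G$. As $\tau(\sigma_j(\alpha))\ge\alpha$, these limits are the coordinates of a cluster point of the original sequence. Now apply Lemma~\ref{l:crit}.
\end{proof}

\begin{proposition}\label{p:Gn1}
The group $G^{n+1}$ is not initially $\kappa$-compact.
\end{proposition}

\begin{proof}
For limit ordinals $\gamma<\kappa$ put $d_\gamma=(\rho(\delta_\gamma),\rho(\delta_{\gamma+1}),\dots,\rho(\delta_{\gamma+n}))$. We show that this sequence, whose length is $\kappa$, has no cluster point in $G^{n+1}$. Given $g_0,\dots,g_n\in E$, we shall find an admissible set $Z$ such that
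\begin{itemize}
\item[(a)] $g_k(Z)=0$ for all $k\le n$;
\item[(b)] $Z\cap\{\gamma,\gamma+1,\dots,\gamma+n\}\ne\emptyset$ for all sufficiently large limit ordinals $\gamma<\kappa$.
\end{itemize}
Then $\{h\in G^{n+1}:h_k(Z)=0\mbox{ for all }k\le n\}$ will be a neighborhood of $(\rho(g_0),\dots,\rho(g_n))$ that contains only boundedly many $d_\gamma$.

\smallskip
{\em Step 1: distributing the requirements.} Closing off in $\w$ steps, find a set $S\subset\lambda$ of cardinality $\kappa$ that contains $[0,\kappa)$ and all $\supp g_k$, and contains $\supp z^l_\alpha$ whenever $l\in S\cap K_i$, $i\le n$ and $\alpha<\kappa$. Fix a filtration $(S_\alpha)_{\alpha<\kappa}$ of $S$.

Let $i\le n$. For a finite set $s\subset S\cap K_i$, let $A^i_s$ be the set of all $\alpha<\kappa$ such that no nontrivial linear combination of the functionals $z^l_\alpha$, $l\in s$, is carried by $J_i\cup S_\alpha$. There are only finitely many combinations, so (i) gives $A^i_s\in q_i$. By Proposition~\ref{p:good}(1), there are finite sets $F_i(\alpha)\subset S\cap K_i$ such that every $l\in S\cap K_i$ belongs to $F_i(\alpha)$ for $q_i$-almost all $\alpha$, and
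$$B_i=\{\alpha\in R_i:\alpha\in A^i_{F_i(\alpha)}\}\in q_i.$$
Both properties survive when $F_i(\alpha)$ is replaced by $F_i(\alpha)\cap S_\alpha$. So we may assume that $F_i(\alpha)\subset S_\alpha$. Note that the sets $B_0,\dots,B_n$ are pairwise disjoint.

\smallskip
{\em Step 2: cutting $S$ into blocks.} Choose a club $C\subset\kappa$ of limit ordinals such that for all $\alpha\in C$:
\begin{itemize}
\item $S_\alpha\cap[0,\kappa)=[0,\alpha)$, and $\supp g_k\subset S_\alpha$ for all $k\le n$;
\item $\supp z^l_\beta\subset S_\alpha$ whenever $\beta<\alpha$, $i\le n$ and $l\in F_i(\beta)$.
\end{itemize}
For $\alpha\in C$ let $\alpha'$ be the next element of $C$, and let $D_\alpha=S_{\alpha'}\setminus S_\alpha$. The set $S$ is the disjoint union of $S_{\min C}$ and the blocks $D_\alpha$.

Suppose that $\alpha\in C\cap B_i$. The functionals $z^l_\alpha$, $l\in F_i(\alpha)$, are carried by $S_{\alpha'}$. If a nontrivial combination of them vanished on all subsets of $D_\alpha\setminus J_i$, then it would be carried by $S_{\alpha'}\setminus(D_\alpha\setminus J_i)\subset J_i\cup S_\alpha$, contrary to $\alpha\in B_i$. So these finitely many functionals are linearly independent on the power set of $D_\alpha\setminus J_i$. In other words,
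\begin{equation}\label{eq:onto}
Y\mapsto\big(z^l_\alpha(Y)\big)_{l\in F_i(\alpha)}\ \mbox{ maps the power set of $D_\alpha\setminus J_i$ onto }\IF^{F_i(\alpha)}.
\end{equation}

\smallskip
{\em Step 3: defining $Z$.} Put $Z\cap S_{\min C}=\emptyset$, which secures (a). Next define $Z\cap D_\alpha$ by recursion on $\alpha\in C$, the set $Z\cap S_\alpha$ being already known. If $\alpha\notin B_0\cup\dots\cup B_n$, let $Z\cap D_\alpha=D_\alpha$. If $\alpha\in B_i$, let
$$Z\cap D_\alpha=(D_\alpha\cap J_i)\cup Y,$$
where $Y\subset D_\alpha\setminus J_i$ is chosen by \eqref{eq:onto} so that
\begin{equation}\label{eq:corr}
z^l_\alpha(Z\cap S_{\alpha'})=\delta_l(Z\cap S_\alpha)\quad\mbox{for all }l\in F_i(\alpha).
\end{equation}
This determines $Z\cap S$. Finally, go through the ordinals $l\in\lambda\setminus S$ in increasing order. Put $l$ into $Z$ if and only if, for some $i$, we have $l\in K_i$ and $z^l_\alpha(Z\cap[0,l))=1$ for $q_i$-almost all $\alpha$.

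For $l\in K_i\setminus S$, condition \eqref{eq:adm} holds by (ii) and the last rule. For $l\in K_i\cap S$, $q_i$-almost all $\alpha$ satisfy $\alpha\in C\cap B_i$ and $l\in F_i(\alpha)$. For these $\alpha$ we have $l\in S_\alpha$, and $S_{\alpha'}$ carries $z^l_\alpha$, so \eqref{eq:corr} says that $z^l_\alpha(Z)=\delta_l(Z)$. Thus $Z$ is admissible.

To verify (b), let $\gamma<\kappa$ be a limit ordinal with $\gamma\ge\min C$, and take $\alpha\in C$ with $\alpha\le\gamma<\alpha'$. Since $\alpha'$ is a limit ordinal, $\gamma+i\in D_\alpha\cap J_i$ for every $i\le n$. By construction, $Z$ contains $D_\alpha\cap J_i$ for at least one $i$.
\end{proof}

Propositions~\ref{p:Gn} and \ref{p:Gn1} give our second main result.

\begin{theorem}\label{t:group}
For every regular uncountable cardinal $\kappa$ and every $n\ge1$ there is a Boolean topological group $G$ such that $G^n$ is initially $\kappa$-compact and $G^{n+1}$ is not.
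\end{theorem}

\section{Some consequences}\label{s:cons}

The next theorem answers Problem~\ref{prob} for every uncountable cardinal that is regular or strong limit. In particular, it gives a complete answer for uncountable $\kappa$ if $2^\nu<\nu^{+\w}$ for all infinite $\nu$, a hypothesis much weaker than GCH.

\begin{theorem}\label{t:equiv}
The following statements about an uncountable cardinal $\kappa$ satisfy $(1)\Ra(2)\Ra(3)\Ra(5)$ and $(2)\Ra(4)\Ra(5)$:
\begin{enumerate}
\item $\kappa$ is a singular strong limit cardinal;
\item every product of initially $\kappa$-compact spaces is initially $\kappa$-compact;
\item the square of every initially $\kappa$-compact normal space is initially $\kappa$-compact;
\item the square of every initially $\kappa$-compact topological group is initially $\kappa$-compact;
\item $\kappa$ is singular.
\end{enumerate}
If $\kappa$ is regular or strong limit, then all five statements are equivalent.
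\end{theorem}

\begin{proof}
The implication $(1)\Ra(2)$ is \cite[Theorem 1.1]{SV}, and (2) trivially implies (3) and (4). Theorems~\ref{t:normal} and \ref{t:group} with $n=1$ give $(3)\Ra(5)$ and $(4)\Ra(5)$. If $\kappa$ is regular or strong limit, then $(5)\Ra(1)$.
\end{proof}

The Wallman $\kappa$-bounded extension of the discrete space $\kappa$ is $\beta\kappa$, and every map from $\kappa$ to a Hausdorff $\kappa$-bounded space extends continuously over it. For initial $\kappa$-compactness nothing can play this role, even if the extension is not required to satisfy any separation axiom.

\begin{corollary}
Let $\kappa$ be a regular uncountable cardinal. There is no map $e:\kappa\to Y$ into an initially $\kappa$-compact space such that every map from $\kappa$ to an initially $\kappa$-compact normal space has the form $h\circ e$ with $h$ continuous.
\end{corollary}

\begin{proof}
Suppose that $e$ is such a map, and take the spaces $X_0,X_1$ of Section~\ref{s:normal} for $\mu=\kappa$ and $n=1$. The inclusions $\kappa\subset N\subset X_i$ factor as $h_i\circ e$ with continuous maps $h_i:Y\to X_i$. If $y$ is a cluster point of $(e(\gamma))_{\gamma<\kappa}$, then $(h_0(y),h_1(y))$ is a cluster point of $((\gamma,\gamma))_{\gamma<\kappa}$ in $X_0\times X_1$. By Proposition~\ref{p:diag} it lies in $\Delta$. So $(\gamma)_{\gamma<\kappa}$ has a cluster point in $N$, which is impossible.
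\end{proof}

Both constructions depend on stationary sets and so do not apply to $\kappa=\w$. In that case groups with a non-countably compact product exist in ZFC by \cite{HMRS}, and normal spaces with such a product exist under Martin's Axiom by \cite{vD93}.

\begin{question}
Does ZFC prove that there are two normal countably compact spaces whose product is not countably compact?
\end{question}

\begin{question}
Can the group in Theorem~\ref{t:group} be made normal?
\end{question}

\end{document}
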